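# Full Surplus Extraction from Samples Beyond Finite Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Haghpanah, Hartline and Kleinberg showed that $m-d+1$ samples let one dominant-strategy auction extract the full surplus under each of $m$ Crémer–McLean priors spanning a $d$-dimensional space. They asked what happens for infinite families. We prove a theorem for algebraic families of priors whose zero-dimensional case gives their bound. It implies that $a-1$ samples suffice for all mixtures of a generic, not too large, set of priors, where $a$ is the number of values per bidder. For open families we show that bounded samples fail, and we give three sharp ways around this obstacle. With any unbounded random sample size, a single auction extracts the full surplus under every finitely supported Crémer–McLean prior. With Bayesian incentive compatibility, the worst-case number of samples for compact families is exactly $2a-1$. For a $1-\varepsilon$ fraction of the surplus it is $\Theta(\sigma^{-1}\log(1/\varepsilon))$, where $\sigma$ bounds the prior's singular values from below.

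## 1. Model and results

### 1.1 Model

We use the model of [3]. One item is sold to $n\ge2$ risk-neutral bidders. Bidder $i$ has a value in a finite set $T_i\subset(0,1]$. Put
$$T=\prod_iT_i,\qquad a_i=|T_i|,\qquad b_i=|T_{-i}|,\qquad a=\max_i a_i .$$
The value profile is drawn from an unknown distribution $D\in\Delta(T)$.

For $Z\in\mathbb C^T$, let $Z_i$ be $Z$ written as an $a_i\times b_i$ matrix, with rows $x\in T_i$ and columns $y\in T_{-i}$. Call $Z$ **CM** if $\operatorname{rank}Z_i=a_i$ for all $i$. For a distribution, this is the Crémer–McLean condition.

An *auction with $k$ samples* receives reported values $v\in T$ and samples $s\sim D^k$, drawn independently of the values. It chooses allocation probabilities $q_i(v,s)$ and real payments $p_i(v,s)$. Bidders do not see the samples before bidding.

- It is **DSIC** if truthful bidding is a dominant strategy for every $s$.
- It is **BIC** under $D$ if, when the others are truthful, truthful bidding maximizes each bidder's interim utility. Interim utility is expected utility over $v_{-i}$ and $s$, given $v_i$.
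- It is **interim IR** under $D$ if all truthful interim utilities are nonnegative.
- It **extracts** $D$ if it is interim IR under $D$ and has expected revenue $W(D)=\mathbb E_D\max_i v_i$.

The difference between $W(D)$ and the revenue is the welfare loss plus the bidders' expected utilities. So an auction extracts $D$ exactly when it is almost surely efficient and all interim utilities are zero.

### 1.2 Previous results

Crémer and McLean [1, 2] showed that a known CM distribution can be extracted by a DSIC auction. The best result we know on exact extraction from samples is the following.

> **Theorem (Fu, Haghpanah, Hartline, Kleinberg [3, 4]).** For any $m$ CM distributions spanning a $d$-dimensional linear space, one DSIC auction with $m-d+1$ samples extracts all of them. The bound is tight as a function of $m$ and $d$.

The discussion section of [3] asks for either an "impassable gap" between finite and infinite families, or conditions under which finitely many samples suffice for an infinite family.

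Albert, Conitzer and Stone [5] proved an impossibility result, for a fixed number of samples, for families that converge to an independent distribution. Albert, Conitzer, Lopomo and Stone [6] and Yang and Bei [7] learn approximately optimal mechanisms from samples under quantitative correlation assumptions. Those two works judge a mechanism after it has been learned. Here, as in [3, 4], interim utilities average over the samples.

### 1.3 New results

Our first theorem keeps every requirement of [3] and removes finiteness. View distributions as points of the projective space $\mathbb P=\mathbb P(\mathbb C^T)$. Let $V\subset\mathbb P$ be a nonempty closed algebraic set with ideal sheaf $\mathcal I_V$. Its Castelnuovo–Mumford *regularity* is the least integer $\rho\ge1$ such that
$$H^e(\mathbb P,\mathcal I_V(t))=0\quad\text{for all } e\ge1 \text{ and } t\ge\rho-e. \tag{1}$$
It is always finite.

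**Theorem 1 (algebraic families).** Suppose every point of $V$ is CM and $V$ has regularity $\rho$. Then one DSIC auction with $\rho+a-2$ samples extracts every distribution in $V$. If $V$ is finite, $\rho-1$ samples suffice.

A set of $m$ points spanning a $d$-dimensional linear space has $\rho\le m-d+2$; this is the interpolation statement proved in [3]. Thus the finite case gives the bound $m-d+1$. Taking $V$ of positive dimension gives bounds independent of $m$.

**Corollary 2 (mixtures).** Let $d\le\min_i(b_i-a_i+1)$. For Lebesgue-almost every $(D^1,\dots,D^d)\in\Delta(T)^d$, one DSIC auction with $a-1$ samples extracts every distribution in their linear span. For a union of $r$ such spans, $r+a-2$ samples suffice.

For example, let each of $n$ bidders have two possible values. Then **one sample** suffices for the continuum of all mixtures of $2^{n-1}-1$ generic priors. The earlier bound grows linearly with the number of mixtures considered. The corollary is informative only when $n\ge3$.

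Neither the bound $a-1$ for linear $V$ nor the threshold on $d$ can be improved in general.

**Proposition 3 (sharpness).**

1. For every $a\ge3$ there are three bidders with $\max_i a_i=a$ and a line $V$ of CM points such that any DSIC auction extracting all distributions in $V$ needs $a-1$ samples.
2. Suppose $2\le a_1\le b_1$ and all values of bidder 1 exceed all values of the others. If $d\ge b_1-a_1+2$, then for almost every $(D^1,\dots,D^d)$, no DSIC auction with a fixed number of samples extracts their whole convex hull.

The gap asked about in [3] also exists. Unlike the obstruction in [5], it occurs in every neighbourhood of every prior, however strongly correlated.

**Theorem 4 (open families).** Suppose some bidder $i$ has at least three values, two of which exceed $\max_j y_j$ for some $y\in T_{-i}$. This holds, for instance, if all bidders share a value set of size at least three. Then for every $k$, every nonempty open subset of $\Delta(T)$ contains a finite family that no DSIC auction with $k$ samples extracts.

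Theorem 4 concerns bounded samples, dominant strategies and exact extraction together. We relax each of these in turn.

**Theorem 5 (a universal auction).** Let $\mu$ be any law on the nonnegative integers with unbounded support. There is a single DSIC auction, with bids in $[0,1]$, that draws $N\sim\mu$ independently, uses $N$ samples, and has the following properties under every finitely supported $D$ on $[0,1]^n$:

1. Its payments are integrable and it is interim IR.
2. If $D$ is CM, with $T_i$ taken to be the support of $v_i$, it extracts $D$.

This auction is given neither a family of priors nor the support. By Theorem 4, no such auction exists when $\mu$ has bounded support, so the condition on $\mu$ is exact. One may take $\mu$ Poisson with arbitrarily small mean. The payments are unbounded, and we make no claim about their variance.

**Theorem 6 (Bayesian incentives).** For every compact family of CM distributions on $T$, one auction with $2a-1$ samples is BIC under, and extracts, every member. Conversely, if all bidders share a value set of size $a\ge2$, there is a finite family of CM distributions for which $2a-2$ samples do not suffice.

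Finally, let $\mathcal C_\sigma$ be the set of distributions $D$ such that, for every $i$, all eigenvalues of $D_iD_i^{\top}$ are at least $\sigma^2$.

**Theorem 7 (approximate extraction).** For $\sigma,\varepsilon\in(0,1)$, there is a DSIC auction with at most
$$\sigma^{-1}\ln(8a/\varepsilon)+2$$
samples that is interim IR and earns at least $(1-\varepsilon)W(D)$ under every $D\in\mathcal C_\sigma$. There is a fixed $T$, with two bidders and two values each, on which any such auction needs at least
$$\tfrac29\,\sigma^{-1}\ln\tfrac1{132\varepsilon}-1$$
samples whenever $\sigma\le1/8$.

## 2. Polynomials and side payments

We use a classical fact about unbiased estimation (Halmos [8]). The expectation of a function $h$ of $k$ samples is
$$\sum_{s\in T^k}h(s)D(s_1)\cdots D(s_k),$$
a homogeneous polynomial (a *form*) of degree $k$ in $D$. Every real form of degree $k$ arises in this way. Write $\ell(Z)=\sum_vZ(v)$. Since $\ell=1$ on $\Delta(T)$, every real polynomial of degree at most $k$ has an unbiased estimator from $k$ samples.

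Let $u(x,y)=(x-\max_j y_j)^+$ be a bidder's utility in the second-price auction. Define the vector of linear forms
$$w_i(Z)=\Big(\sum_yZ_i(x,y)\,u(x,y)\Big)_{x\in T_i}.$$
The next lemma restates the construction of [3].

**Lemma 8.** For each $i$, let $L_i=(L_{i,y})_{y\in T_{-i}}$ be a vector of real polynomials of degree at most $k$. There is a DSIC, efficient auction with $k$ samples in which $\Pr[v_i=x]$ times the interim utility of value $x$ equals coordinate $x$ of
$$w_i(D)-D_iL_i(D).$$
In particular, it extracts $D$ if $D_iL_i(D)=w_i(D)$ for all $i$.

*Proof.* Run the second-price auction. When the others bid $y$, also charge bidder $i$ an unbiased estimate of $L_{i,y}(D)$. This charge does not depend on her bid. Taking expectations gives the formula. ∎

## 3. Algebraic families

### Proof of Theorem 1

We use the standard method of chasing cohomology through a Koszul complex; see [9, §1.8 and Appendix B]. Let $k$ be the claimed number of samples, so $k\ge\rho-1$ in both cases. Fix a bidder $i$.

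**Step 1: a vanishing statement.** We claim that
$$H^e\big(V,\mathcal O_V(k+1-a_i-e)\big)=0\qquad(e\ge1). \tag{2}$$
If $V$ is finite, all higher cohomology vanishes. Otherwise $t=k+1-a_i-e$ satisfies $t\ge\rho-1-e\ge-e$. Consider the exact sequence
$$H^e(\mathcal O_{\mathbb P}(t))\to H^e(\mathcal O_V(t))\to H^{e+1}(\mathcal I_V(t)).$$
The first group vanishes because $t\ge-e$, and the last vanishes by (1). This proves (2).

**Step 2: the Koszul complex.** On $X=V\times\mathbb P^{a_i-1}$, consider the $b_i$ sections of $\mathcal O_X(1,1)$ given by
$$f_y(Z,\lambda)=\sum_x\lambda_xZ_i(x,y).$$
They have no common zero, because $Z_i$ has independent rows at every point of $V$. Their Koszul complex is therefore exact. After twisting by $\mathcal O_X(k+1,1)$, it reads
$$0\to K_{b_i}\to\cdots\to K_1\to K_0\to0,\qquad K_j=\textstyle\bigwedge^j\mathbb C^{b_i}\otimes\mathcal O_X(k+1-j,\,1-j).$$
Splitting it into short exact sequences shows that $H^0(K_1)\to H^0(K_0)$ is onto, provided $H^{j-1}(K_j)=0$ for all $j\ge2$.

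Let $j\ge2$. The sheaf $\mathcal O(1-j)$ on $\mathbb P^{a_i-1}$ can have cohomology only in degree $a_i-1$, and only if $j\ge a_i+1$. By the Künneth formula, $H^{j-1}(K_j)$ is thus zero for $j\le a_i$. For $j\ge a_i+1$ it is a direct sum of copies of $H^{j-a_i}(\mathcal O_V(k+1-j))$, which is zero by (2) with $e=j-a_i$.

So $H^0(K_1)\to H^0(K_0)$ is onto. Reading off the coefficients of the $\lambda_x$, this is the map
$$H^0(\mathcal O_V(k))^{b_i}\to H^0(\mathcal O_V(k+1))^{a_i},\qquad L\mapsto Z_iL.$$

**Step 3: the auction.** Choose a preimage $L$ of $\ell^kw_i$. Since $k\ge\rho-1$, we have $H^1(\mathcal I_V(k))=0$. Hence the entries of $L$ are restrictions of complex forms of degree $k$.

Every distribution $D$ in $V$ has $\ell(D)=1$, so $D_iL(D)=w_i(D)$. Since $D$ is real, this remains true when the coefficients of $L$ are replaced by their real parts. Lemma 8 finishes the proof. ∎

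### Proof of Corollary 2

Fix $i$. Call $(Z^1,\dots,Z^d)\in(\mathbb C^T)^d$ *bad* if $\lambda^{\top}\sum_jz_jZ^j_i=0$ for some nonzero $\lambda$ and $z$. The bad set is the projection of a closed set along $\mathbb P^{a_i-1}\times\mathbb P^{d-1}$, so it is Zariski closed.

Not every tuple is bad. Since $b_i\ge a_i+d-1$, we can arrange that row $h$ of $\sum_jz_jZ^j_i$ has $z_1,\dots,z_d$ in columns $h,\dots,h+d-1$ and zeros elsewhere. Multiplying on the left by $\lambda^\top$ then gives the coefficients of a product of two nonzero univariate polynomials, which is nonzero.

The real bad tuples therefore have measure zero. Badness is unchanged by rescaling each $Z^j$, so they also have measure zero in $\Delta(T)^d$. If a tuple is not bad for any $i$, every nonzero point of its complex span is CM.

Derksen and Sidman [10] proved that a union of $r$ linear subspaces of projective space has regularity at most $r$. Now apply Theorem 1. ∎

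### Proof of Proposition 3

**Part 1.** Give bidder 1 the values $x_j=\frac12+2^{j-a-1}$ for $1\le j\le a$. Give bidders 2 and 3 values below $\frac12$, indexed by $\mathbb Z/(a-1)$ and $\mathbb Z/a$ respectively. Put
$$y_j=(j\bmod(a-1),\ j\bmod a),\qquad 1\le j\le a+1.$$
Since $a\ge3$, these profiles are distinct, and consecutive ones differ in both coordinates.

Let $V$ consist of the points with entry $z_0$ at each $(x_j,y_j)$, entry $z_1$ at each $(x_j,y_{j+1})$, and zeros elsewhere, where $(z_0,z_1)\ne0$. Bidder 1's matrix is the banded matrix of the preceding proof, so it has rank $a$. For bidders 2 and 3, the rows have disjoint supports and each row contains both $z_0$ and $z_1$. So every point of $V$ is CM.

Consider the distributions with $(z_0,z_1)=(1-t,t)/a$ for $0<t<1$. They have a common support. Suppose a DSIC auction with $k$ samples extracts all of them. Bidder 1 wins at every profile in the support. By DSIC, her payment at such a profile depends only on $y_j$ and the samples. Its expectation is a polynomial $P_j(t)=\sum_rc_{j,r}t^r$ of degree at most $k$.

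Zero interim utility means
$$(1-t)P_j(t)+tP_{j+1}(t)=x_j\qquad(1\le j\le a).$$
Hence $c_{j,0}=x_j$ and $c_{j,r}=c_{j,r-1}-c_{j+1,r-1}$ for $j\le a$ and $r\ge1$. By induction, $c_{j,r}=(-1)^r2^{j-a-1}$ whenever $r\ge1$ and $j+r\le a$. In particular $c_{1,a-1}\ne0$, so $k\ge a-1$.

**Part 2.** We may assume that $D^1$ has full support. In a DSIC auction extracting the convex hull, bidder 1 then always wins, and her payment does not depend on her bid. Her expected payments form a polynomial vector $P(D)$ indexed by $T_{-1}$. On the convex hull it satisfies
$$Z_1P(Z)=g(Z),\qquad\text{where } g(Z)_x=x\sum_yZ_1(x,y). \tag{3}$$
As a polynomial identity in the mixture weights, (3) extends to every $Z$ in the complex span with $\ell(Z)=1$.

The determinantal variety $\Sigma=\{\operatorname{rank}Z_1<a_1\}\subset\mathbb P$ is irreducible of codimension $c=b_1-a_1+1$. Let $U\subset\Sigma$ be the open subset where $\ell(Z)\ne0$ and the augmented matrix $(Z_1\mid g(Z))$ has rank $a_1$. It is nonempty, since it contains any positive matrix of rank $a_1-1$ with two equal rows.

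Thus $\Sigma\setminus U$ has codimension greater than $c$. The span of $c+1\le d$ generic points meets $\Sigma$ and misses $\Sigma\setminus U$, so it contains a point of $U$. Scale that point so that $\ell=1$. There $g(Z)$ lies outside the column space of $Z_1$, contradicting (3). ∎

## 4. Open families: proof of Theorem 4

No nonzero form vanishes on a nonempty open subset of $\Delta(T)$, and the forms of degree $k+1$ make up a finite-dimensional space. So the open set contains a finite family $F$ of full-support distributions on which no nonzero form of degree $k+1$ vanishes identically.

Suppose a DSIC auction with $k$ samples extracts $F$. Let $x<x'$ be the two values exceeding $\max_j y_j$. For $z\in T_i$ and $y'\in T_{-i}$, define the form of degree $k$
$$U(z,y';D)=\mathbb E_{s\sim D^k}\big[z\,q_i(z,y',s)-p_i(z,y',s)\big].$$

Efficiency and full support force bidder $i$ to win at both $(x,y)$ and $(x',y)$, for every $s$. By DSIC she pays the same at both. Hence
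$$U(x',y;D)-U(x,y;D)=x'-x\qquad\text{for all }D\in\Delta(T). \tag{4}$$

Interim utilities vanish on $F$. By the choice of $F$,
$$\sum_{y'}D_i(z,y')\,U(z,y';D)=0\qquad\text{for all }z\in T_i\text{ and all }D\in\Delta(T). \tag{5}$$

Let $D^0$ be a point mass at a profile where bidder $i$'s value is neither $x$ nor $x'$. For $z\in\{x,x'\}$, substitute $D=(1-t)D^0+t\,\delta_{(z,y)}$ into (5), where $\delta_{(z,y)}$ is a point mass. This gives $t\,U(z,y;D)=0$. Dividing by $t$ and letting $t\downarrow0$ gives $U(z,y;D^0)=0$ for both values of $z$. This contradicts (4). ∎

## 5. A universal auction: proof of Theorem 5

We expand the required side payment as an absolutely convergent series and estimate one randomly chosen term. Estimating a random term is a standard debiasing device [11]. Unbounded sampling has also been used to obtain exact incentive compatibility, through Bernoulli factories [12]. Here the series must converge for every prior, must not refer to the support, and must sum to zero when the bidder's rank condition fails.

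Fix a bidder. Let $D$ range over finitely supported distributions on $[0,1]^n$, and let $y$ range over $[0,1]^{n-1}$.

- Call $f(D,y)$ **elementary** if $f(D,y)=\mathbb E_{s\sim D^r}h(y,s)$ for some $r\ge1$ and some bounded Borel function $h$.
- Call $f$ **summable** if $f=\sum_{j\ge0}f_j$, where each $f_j$ is elementary and $\sum_j|f_j(D,y)|<\infty$ for every $(D,y)$.

Elementary functions form an algebra: for products, use disjoint samples. By multiplying absolutely convergent series, summable functions also form an algebra.

Moreover, let $F(z)=\sum_rc_rz^r$ be entire with real coefficients. If $f$ is summable, so is $F(f)$. Indeed, the absolute values of the terms of the fully expanded series sum to $\sum_r|c_r|\big(\sum_j|f_j|\big)^r<\infty$.

**Lemma 9.** Let $\mu$ have unbounded support. Every summable $f$ has an estimator, depending only on $y$ and on $N\sim\mu$ samples, that is integrable and unbiased for every $(D,y)$.

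*Proof.* Let $f_j$ be the expectation of a bounded function $h_j$ of $y$ and $r_j$ samples. Choose $k_0<k_1<\cdots$ in the support of $\mu$ so that
$$M_j:=\lfloor k_j/r_j\rfloor\ge\max\big(1,\,4^j\|h_j\|_\infty^2\big).$$
Let $H_j$ be the average of $h_j$ over $M_j$ disjoint blocks of samples. It has mean $f_j$ and variance at most $4^{-j}$, so $\mathbb E|H_j|\le|f_j|+2^{-j}$.

Output $H_j/\mu(k_j)$ if $N=k_j$, and output $0$ if $N$ is none of the $k_j$. The expected absolute value of the output is at most $\sum_j(|f_j|+2^{-j})<\infty$. Its mean is $\sum_jf_j=f$. ∎

Given $D$, let $A$ be the bidder's matrix, with one row for each of her values that has positive probability. Extend it by zero to columns $y$ outside the support. Put
$$G=AA^\top,\qquad \pi_x=\sum_yA(x,y),\qquad w_x=\sum_yA(x,y)u(x,y).$$
The eigenvalues of $G$ lie in $[0,1]$, since $G$ is positive semidefinite and $\operatorname{tr}G=\sum A(x,y)^2\le1$.

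Write the samples as $(X_j,Y_j)$, where $X_j$ is this bidder's coordinate. Expanding the matrix products gives
$$
\begin{aligned}
(A^\top G^rw)(y)&=\mathbb E\big[\mathbf 1\{y=Y_1,\,X_1=X_2,\,Y_2=Y_3,\dots,X_{2r+1}=X_{2r+2}\}\,u(X_{2r+2},Y_{2r+2})\big],\\
\operatorname{tr}G^r&=\Pr[X_1=X_2,\,Y_2=Y_3,\dots,X_{2r-1}=X_{2r},\,Y_{2r}=Y_1],\\
\textstyle\sum_x\pi_x^r&=\Pr[X_1=\cdots=X_r].
\end{aligned}
$$
The first identity holds for $r\ge0$, and the other two for $r\ge1$. So these functions are elementary. By the binomial theorem, so is every term of the three series
$$
\Lambda=\sum_{j\ge0}\big(A^\top(I-G)^jw\big)(y),\qquad
R=\sum_{j\ge0}\operatorname{tr}\big(G(I-G)^j\big),\qquad
S=\sum_{j\ge0}\sum_x\pi_x(1-\pi_x)^j .
$$

All three converge absolutely for every $D$:

- For $\Lambda$, decompose $w$ into eigenvectors of $G$. The matrix $A^\top$ annihilates $\ker G$, and the other components decay geometrically. If $G$ is invertible, then $\Lambda=(A^\top G^{-1}w)(y)$.
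- In $R$, each positive eigenvalue contributes $1$, so $R=\operatorname{rank}A$.
- In $S$, each row contributes $1$, so $S$ is the number of rows of $A$.

Let $F(z)=\sin(\pi z)/(\pi z)$. This entire function equals $1$ at $0$ and vanishes at the positive integers. The function $L=F(S-R)\,\Lambda$ is therefore summable, and
$$L(D,\cdot)=\begin{cases}A^\top G^{-1}w&\text{if the rows of $A$ are independent,}\\ 0&\text{otherwise.}\end{cases}$$

Run the second-price auction. In addition, charge each bidder the estimate of her $L(D,v_{-i})$ given by Lemma 9. The same samples can serve all bidders. The charge is integrable and does not depend on her bid, so the auction is DSIC.

If her rows are independent, then $AL=w$ and all her interim utilities are zero. Otherwise they equal her second-price interim utilities, which are nonnegative. The allocation is always efficient, so both claims follow. ∎

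## 6. Bayesian incentives: proof of Theorem 6

Unbiased estimates of squared determinants were introduced in peer prediction by Kong [13]. Aznag et al. [14] prove related lower bounds for small sample sizes in that setting, and also study random sample sizes there. We need a bet that is exactly fair for the type that reports truthfully and unfavourable for every other type.

### Upper bound

Put $G_i=D_iD_i^\top$. For $x\in T_i$, define
$$B_{i,x}(D)=D_i^\top\operatorname{adj}(G_i)(\mathbf 1-e_x),$$
where $\operatorname{adj}$ is the adjugate and $e_x$ is a standard basis vector. The entries of $B_{i,x}$ are polynomials of degree at most $2a_i-1$, and
$$D_iB_{i,x}(D)=\det(G_i)\,(\mathbf 1-e_x). \tag{6}$$
By compactness, there is a constant $K$ with $K\det G_i\ge1$ for every $i$ and every $D$ in the family.

Give the item to a highest bidder and charge her her bid. In addition, whenever a bidder $i$ reports $x$ and the others report $y$, charge her an unbiased estimate of $K\,B_{i,x}(D)_y$. This uses at most $2a-1$ samples.

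By (6), a truthful bidder has interim utility zero. A bidder with value $x'$ who reports $x\ne x'$ gains at most $1$ from the sale. Her expected side payment is $K\det(G_i)/\Pr[v_i=x']\ge1$. So the auction is BIC and extracts every member of the family.

### Lower bound

Call a matrix *positive* if all its entries are positive.

**Lemma 10.** Let $a\ge2$, and let $\varphi$ be a nonzero real polynomial on $a\times b$ matrices that is nonnegative on positive matrices. Suppose $\varphi$ vanishes at every positive matrix whose first row is a combination of the other rows with positive coefficients. Then $\deg\varphi\ge2a$.

*Proof.* Choose a positive matrix $C$ with $\varphi(C)\ne0$. For $a\times a$ matrices $M$, put $\psi(M)=\varphi(MC)$. Then $\psi(I)\ne0$, $\deg\psi\le\deg\varphi$, and $\psi\ge0$ on positive matrices.

Let $E$ be the set of positive $a\times a$ matrices whose last $a-1$ rows are independent and whose first row is a positive combination of them. Then $\psi$ vanishes on $E$.

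The set $E$ is Zariski dense in the irreducible hypersurface $\{\det=0\}$. To see this, parametrize a matrix by its last $a-1$ rows and the coefficients expressing its first row in terms of them. Complex parameters cover a dense subset of the hypersurface, and $E$ is the image of a nonempty open set of real parameters.

It follows that $\psi=\det\cdot\,\psi_1$ for a real polynomial $\psi_1$. A point of $E$ has rank $a-1$, so $\det$ has nonzero gradient there and takes both signs on nearby positive matrices. Since $\psi\ge0$, the polynomial $\psi_1$ must vanish on $E$. Hence $\det^2$ divides $\psi$, and $\deg\psi\ge2a$. ∎

Let all bidders share a value set of size $a\ge2$, with least element $x_0>0$. CM distributions exist, for example the uniform distribution on the diagonal. Since CM is a Zariski open condition, there is a dense sequence $D^1,D^2,\dots$ of full-support CM distributions.

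Fix $k$. Suppose that for every $m$ some auction with $k$ samples is BIC under, and extracts, each of $D^1,\dots,D^m$. We show that $k\ge2a-1$.

For the $m$-th auction, let $\bar q_i$ and $\bar p_i$ be the allocation and payment averaged over the samples. These are forms of degree $k$ in $D$. Define
$$L_{i,y}(D)=\bar p_i(x_0,y;D)-x_0\,\bar q_i(x_0,y;D),\qquad \Phi^{(m)}_{i,x}(D)=\big(D_iL_i(D)\big)_x .$$

Let $j\le m$. Truthful interim utilities under $D^j$ are zero, so $\Phi^{(m)}_{i,x_0}(D^j)=0$. A bidder with value $x$ cannot gain by reporting $x_0$, so
$$\Phi^{(m)}_{i,x}(D^j)\ \ge\ (x-x_0)\sum_yD^j_i(x,y)\,\bar q_i(x_0,y;D^j)\ \ge\ 0. \tag{7}$$
By efficiency, the item is allocated at the profile $(x_0,\dots,x_0)$. With full support, this makes the middle term of (7) positive for some $i$ and all $x>x_0$. So the tuple $\Phi^{(m)}$ is nonzero.

All these tuples lie in the finite-dimensional space of tuples $(D_iL_i(D))_i$ in which each $L_i$ is a vector of forms of degree $k$. Normalize them to norm one and take a convergent subsequence. The limit $\Phi=(D_iL_i(D))_i$ is a nonzero element of that space. By density and homogeneity, $\Phi_{i,x_0}=0$ identically, and every $\Phi_{i,x}$ is nonnegative on positive matrices.

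Suppose row $x_0$ of a positive matrix $D_i$ is a combination of the other rows with coefficients $\lambda_x>0$. Multiplying this relation by $L_i(D)$ gives
$$0=\Phi_{i,x_0}(D)=\sum_{x\ne x_0}\lambda_x\Phi_{i,x}(D).$$
So every $\Phi_{i,x}$ vanishes at that matrix. Lemma 10, applied to a nonzero component $\Phi_{i,x}$, gives $k+1\ge2a$. ∎

## 7. Approximate extraction: proof of Theorem 7

We use the classical extremal property of Chebyshev polynomials, familiar from iterative linear solvers [15, §6.11]. For $0<\alpha<\beta$ and $\theta=(\beta+\alpha)/(\beta-\alpha)$,
$$\min_{\substack{\deg Q\le r\\ Q(0)=1}}\ \max_{t\in[\alpha^2,\beta^2]}|Q(t)|=\frac2{\theta^r+\theta^{-r}}\in[\theta^{-r},\,2\theta^{-r}]. \tag{8}$$

### Upper bound

Put $\delta=\varepsilon/(4a)$ and $r=\lceil\ln(8a/\varepsilon)/(2\sigma)\rceil$. Since $(1+\sigma)/(1-\sigma)\ge e^{2\sigma}$, (8) gives a polynomial $Q(t)=1-t\,h(t)$ of degree at most $r$ with $|Q|\le\delta$ on $[\sigma^2,1]$.

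Fix $i$ and write $w=w_i(D)$ and $G=D_iD_i^\top$. Let $\omega_i=\sum_xw_x$ be the bidder's expected utility in the second-price auction. Put $c=2\delta\omega_i$, which is linear in $D$. Apply Lemma 8 with
$$L_i(D)=D_i^\top h(G)\,(w-c\mathbf 1).$$
This has degree at most $2r\le\sigma^{-1}\ln(8a/\varepsilon)+2$. It satisfies
$$w-D_iL_i(D)=c\mathbf 1+Q(G)(w-c\mathbf 1).$$

For $D\in\mathcal C_\sigma$, the spectrum of $G$ lies in $[\sigma^2,1]$. Hence
$$\|Q(G)(w-c\mathbf 1)\|_2\le\delta\,(\omega_i+c\sqrt a)\le c.$$
So every coordinate of $w-D_iL_i(D)$ lies in $[0,2c]$. The auction is therefore interim IR, and bidder $i$ has expected utility at most $2ac=\varepsilon\omega_i$. The allocation is efficient and $\sum_i\omega_i\le W(D)$, so the revenue is at least $(1-\varepsilon)W(D)$.

### Lower bound

Take $T_1=\{\frac12,1\}$, $T_2=\{\frac18,\frac14\}$ and
$$D^t=\frac14\begin{pmatrix}1+t&1-t\\1-t&1+t\end{pmatrix},\qquad 2\sigma\le|t|\le\tfrac12 .$$
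The singular values are $1/2$ and $|t|/2$, so $D^t\in\mathcal C_\sigma$.

Consider an auction with $k$ samples that has the stated guarantee. Under each $D^t$, the welfare loss and the bidders' expected utilities are nonnegative and sum to at most $\varepsilon$. This has three consequences.

- Each profile has probability at least $1/8$, and not allocating to bidder 1 loses welfare at least $1/4$. So her allocation, averaged over the samples, is at least $1-32\varepsilon$ at every profile.
- Each of her values has probability $1/2$, so her interim utilities lie in $[0,2\varepsilon]$. Her interim payment at value $x$ therefore lies in $[x-34\varepsilon,\,x]$.
- By DSIC, against either opposing bid, her expected payment when bidding $1$ exceeds that when bidding $1/2$ by an amount in $[0,32\varepsilon]$.

Let $P_1(t)$ and $P_2(t)$ be her expected payments when she bids $1/2$ against the two opposing bids. They are polynomials of degree at most $k$, and
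$$\tfrac{1+t}2P_1+\tfrac{1-t}2P_2\in[\tfrac12-34\varepsilon,\ \tfrac12],\qquad \tfrac{1-t}2P_1+\tfrac{1+t}2P_2\in[1-66\varepsilon,\ 1].$$

Subtracting shows that $R(t)=1-2t\,(P_2(t)-P_1(t))$ satisfies $|R(t)|\le132\varepsilon$ for $2\sigma\le|t|\le1/2$. Also $R(0)=1$.

The even part of $R$ is a polynomial in $t^2$ of degree at most $(k+1)/2$ with the same two properties. Apply (8) with $\alpha=2\sigma$ and $\beta=1/2$. For $\sigma\le1/8$ we have $\theta=(1+4\sigma)/(1-4\sigma)\le e^{9\sigma}$, so
$$132\,\varepsilon\ge e^{-9\sigma(k+1)/2}.$$
This is the claimed bound. ∎

The distributions $D^{2\sigma}$ and $D^{-2\sigma}$ have Kullback–Leibler divergence $O(\sigma^2)$, so distinguishing them takes $\Omega(\sigma^{-2})$ samples. For fixed $\varepsilon$, extracting a $1-\varepsilon$ fraction of the surplus thus takes quadratically fewer samples than learning the sign of the correlation.
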